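\documentclass{amsproc}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\PP{\mathbf{P}}
\newcommand\eps{\varepsilon}
\newcommand{\EA}{\operatorname{EA}}
\newcommand{\JEA}{\operatorname{JEA}}
\newcommand{\GSEA}{\operatorname{GSEA}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Divergence and non-convergence for Ehrlich--Aberth]{Diverging orbits and stable non-convergence for the Ehrlich--Aberth root finder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every polynomial of degree $d\geq 3$ with at least two different roots, the Jacobi and the Gauss--Seidel variant of the Ehrlich--Aberth method both have orbits along which $d-1$ coordinates tend to infinity. If all roots are simple, the Gauss--Seidel variant also has an open set of starting vectors that converge to cycles of period four, so it is not generally convergent in any degree $d\geq3$. Diverging orbits form a null set for almost every polynomial, but for the Jacobi variant they can fill an open set.
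\end{abstract}

\maketitle

\section{Introduction}
An iterative root finder is a holomorphic dynamical system, and whether it is reliable is a question about its global dynamics. The Ehrlich--Aberth method \cite{Ehr,Abe}, like the older Weierstrass method, searches for all roots of a polynomial of degree $d$ by iterating a rational map of $\C^d$. The coordinates can be updated in parallel (the Jacobi variant) or one after the other (the Gauss--Seidel variant, which is used in the package MPSolve \cite{BR}).

Two kinds of failure are known. Reinke, Schleicher and Stoll \cite{RSS} found attracting cycles and orbits diverging to infinity for the Jacobi Weierstrass method. Reinke \cite{Rei} found diverging orbits for the Gauss--Seidel Weierstrass method and, for special polynomials of each degree $d\geq4$, for the Jacobi Ehrlich--Aberth method. He proposed the Gauss--Seidel Ehrlich--Aberth method as the next case. Recently Grabbel, Srkalovic and Schleicher \cite{GSS} showed by a computer search that the Jacobi Ehrlich--Aberth method has an attracting cycle for a small open set of polynomials in each degree $d\geq 7$. Hence it is not \emph{generally convergent}: it is false that, for an open dense set of polynomials, an open dense set of starting vectors converges to the roots.

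These results on the Ehrlich--Aberth method concern the Jacobi variant and carefully chosen polynomials. We show that divergence occurs for both variants and needs no such choice.

\begin{theorem}\label{thm:div}
Let $p$ be a polynomial of degree $d\geq3$ with at least two different roots. Then both variants of the Ehrlich--Aberth method for $p$ have orbits in $\C^d$ along which the first $d-1$ coordinates tend to infinity.

This is sharp: there is no orbit along which all $d$ coordinates tend to infinity, there is no diverging orbit in degree $d\leq2$, and the conclusion fails for $p=(z-\alpha)^d$.
\end{theorem}

The Gauss--Seidel variant even fails on an open set.

\begin{theorem}\label{thm:gs}
For every polynomial of degree $d\geq3$ with distinct roots, there is a nonempty open set of starting vectors in $\C^d$ whose orbits under the Gauss--Seidel variant of the Ehrlich--Aberth method converge to cycles of exact period $4$. In particular, this variant is not generally convergent in any degree $d\geq 3$.
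\end{theorem}

The range of degrees is again optimal. Our last result describes how large the set of diverging orbits can be.

\begin{theorem}\label{thm:open}
\leavevmode
\begin{enumerate}
\item For either variant and almost every polynomial of degree $d$, the starting vectors with diverging orbit form a set of measure zero.
\item For every $d\geq16$ there is a polynomial of degree $d$ with distinct roots for which the Jacobi variant has a nonempty open set of starting vectors with diverging orbit.
\end{enumerate}
\end{theorem}

Part (2) uses the cycle of \cite{GSS}, which was certified by interval arithmetic. Nothing else in this paper relies on a computer.

Section~\ref{sec:bg} fixes notation. Theorems~\ref{thm:div}, \ref{thm:gs} and \ref{thm:open} are proved in Sections~\ref{sec:div}, \ref{sec:gs} and \ref{sec:open}, which can be read independently.

\section{The method and its variants}\label{sec:bg}
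Let $p$ have roots $\alpha_1,\dots,\alpha_d$, listed with multiplicity. The update of a coordinate $z$, when the other coordinates are $w_1,\dots,w_{d-1}$, is the Newton step
\[
z'=\EA_p(z;w_1,\dots,w_{d-1})=z-\frac{q(z)}{q'(z)},\qquad q(x)=\frac{p(x)}{\prod_j(x-w_j)}.
\]
Equivalently,
\begin{equation}\label{eq:field}
\frac1{z-z'}=\sum_{j=1}^d\frac1{z-\alpha_j}-\sum_{j=1}^{d-1}\frac1{z-w_j}.
\end{equation}
The Jacobi map $\JEA_p$ updates each coordinate of $(z_1,\dots,z_d)$ using the old values of the others. The Gauss--Seidel map $\GSEA_p$ updates $z_1,\dots,z_d$ in this order and always uses the most recent values.

An \emph{orbit in $\C^d$} is an infinite forward orbit in which no update divides by zero, that is, we always have $z\neq w_j$ and $q'(z)\neq0$. It \emph{diverges} if $\max_i|z_i|$ tends to infinity.

We use the following result of Reinke. Its numbering refers to the arXiv version of \cite{Rei}.

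\begin{lemma}[M\"obius equivariance {\cite[Lemmas 3.2 and 3.3]{Rei}}]\label{lem:moeb}
As a rational map $(\PP^1)^{2d}\dashrightarrow\PP^1$ in the variables $z,w_j,\alpha_j$, the update commutes with M\"obius transformations. It is holomorphic wherever $z$ equals at most one of the other $2d-1$ points.
\end{lemma}

We call an update \emph{determinate} in the latter case. For the Jacobi variant, the next lemma is in \cite{Rei,GSS}.

\begin{lemma}[Adding a root]\label{lem:add}
Let $F_p$ be either variant, and let all updates in the computation of $F_p(v)$ be determinate. Let $\alpha\in\C$ be neither a root of $p$ nor a coordinate of $v$ or $F_p(v)$, and put $\tilde p=(z-\alpha)p$. Then $F_{\tilde p}(v,\alpha)=(F_p(v),\alpha)$, all updates are again determinate, and
\[
DF_{\tilde p}(v,\alpha)=\begin{pmatrix}DF_p(v)&*\\0&0\end{pmatrix}.
\]
\end{lemma}
\begin{proof}
As long as the last coordinate equals $\alpha$, it cancels the new root in \eqref{eq:field}. The last update is a Newton step near a simple zero, so $z'-\alpha=O((z-\alpha)^2)$, locally uniformly in the other coordinates.
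\end{proof}

\section{Diverging orbits}\label{sec:div}
We fix one of the two variants. If $d-1$ coordinates are close to $\infty$, the last one follows Newton's method for $p$, while the others slowly push each other away from $\infty$. We let the last coordinate return to them through a pole of the Newton map, in a position that sends them much closer to $\infty$. This is repeated forever.

\subsection{A model for close coordinates}
For $l\geq2$, let $C_l\colon\C^l\dashrightarrow\C^l$ be the chosen variant for the update rule
\begin{equation}\label{eq:model}
\frac1{z-z'}+\sum_{j=1}^{l-1}\frac1{z-w_j}=0,
\end{equation}
which is \eqref{eq:field} without the roots. The Jacobi case of the next lemma is Stieltjes' electrostatic argument, in the form used by Varchenko \cite{Var}.

\begin{lemma}[Positive preimages]\label{lem:pre}
Let $y\in[0,\infty)^l$ have at least two different entries. Then there is a vector $v\in(0,\infty)^l$ with pairwise different entries such that $C_l(v)=y$, no update in this step divides by zero, and $DC_l(v)$ is invertible.
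\end{lemma}
\begin{proof}
For the Jacobi variant, relabel so that $y_1$ is the smallest and $y_l$ the largest entry. Remove the hyperplanes $v_i=y_i$ from the real simplex $y_1<v_1<\dots<v_l<y_l$ and choose a component. On it the function
\[
\sum_{i<j}\log|v_i-v_j|+\sum_i\log|v_i-y_i|
\]
has negative definite Hessian $H$ and tends to $-\infty$ at the boundary. At its maximum the gradient vanishes, which says $C_l(v)=y$. Differentiating gives $H\,dv+\operatorname{diag}\bigl((v_i-y_i)^{-2}\bigr)dy=0$, so $DC_l(v)$ is invertible.

For the Gauss--Seidel variant we have to solve
\[
\sum_{j\leq i}\frac1{v_i-y_j}+\sum_{j>i}\frac1{v_i-v_j}=0
\]
for $v_i$, in the order $i=l,\dots,1$. The list $y_1,\dots,y_i,v_{i+1},\dots,v_l$ contains two different numbers: by assumption if $i=l$, and because $v_l\neq y_1$ otherwise. So there is a solution strictly between two consecutive values of the list. It is positive and not in the list. Differentiation shows $\partial y_i/\partial v_i>0$, so each single update is locally invertible.
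\end{proof}

\subsection{Orbits along a Newton orbit}
Let $p$ be as in Theorem~\ref{thm:div} and put $k=d-1\geq2$. Since $p$ has two different roots, $p'$ has a zero that is not a root of $p$. So the Newton map $N_p$ has a pole $x_1\in\C$ and degree at least $2$. The fixed point $x_0=\infty$ is repelling, so $x_1$ lies in the Julia set, and its iterated preimages accumulate at $\infty$ \cite[Corollary~4.13]{Mil}. We take one close to $\infty$ and continue with the inverse branch that fixes $\infty$. This gives points $x_m\in\C$, $m\geq1$, with
\[
N_p(x_m)=x_{m-1},\qquad x_m\to\infty .
\]
None of them is a root. After a translation, $0$ is neither a root nor one of the $x_m$.

We now conjugate by $z\mapsto1/z$. Let $F$ be the chosen variant for the roots $1/\alpha_j$, and put
\[
g(z)=\sum_j\frac1{z-1/\alpha_j},\qquad N(u)=\frac1{N_p(1/u)},\qquad u_m=\frac1{x_m}.
\]
Then $g$ is holomorphic at $0$, $u_0=0$ and $u_m\to0$. By Lemma~\ref{lem:moeb}, $N(u)$ is the update of $u$ when all other coordinates are $0$.

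Call a point $P$ \emph{regular} if $P$ and $F(P)$ lie in $(\C^*)^d$ and each coordinate, at the moment of its update, differs from the roots and from the other coordinates. This is an open condition. We need an orbit of regular points whose first $k$ coordinates tend to $0$.

Let $a\in(0,\infty)^d$ be a preimage of $(0,\dots,0,1)$ under $C_d$ as in Lemma~\ref{lem:pre}.

\begin{lemma}[Collision]\label{lem:coll}
For large $m$ there are points $S_m=u_m(a+o(1))$ with $F(S_m)=(0,\dots,0,u_m)$. The map $F$ is locally biholomorphic at $S_m$, and in this step no coordinate equals a root or another coordinate at the moment of its update.
\end{lemma}
\begin{proof}
Write the coordinates as $tv_i$. Then \eqref{eq:field} becomes \eqref{eq:model} for $v_i$, with right hand side $t\,g(tv_i)$ in place of $0$. So $F(tv)/t$ extends holomorphically to a neighborhood of $(t,v)=(0,a)$ and equals $C_d(v)$ for $t=0$. Solve $F(tv)/t=(0,\dots,0,1)$ for $v$ by the implicit function theorem and put $t=u_m$. The other assertions follow from Lemma~\ref{lem:pre} by continuity.
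\end{proof}

\begin{lemma}[Connecting orbits]\label{lem:conn}
Fix a large $m$, a neighborhood $U$ of $S_m$ and $\eps>0$. For every sufficiently large $m'$ there is a point $P\in U$ such that
\begin{enumerate}
\item $F^{m+1}(P)=S_{m'}$, and $F^{m+1}$ is an open map near $P$;
\item the points $P,F(P),\dots,F^m(P)$ are regular;
\item the first $k$ coordinates of $F(P),\dots,F^{m+1}(P)$ have modulus less than $\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $v^0=(a_1,\dots,a_k)$. As $k\geq2$, Lemma~\ref{lem:pre} gives vectors $v^1,\dots,v^m$ with $C_k(v^j)=v^{j-1}$. Let $A_j=(0,v^j,u_j)\in\C\times\C^k\times\C$. For $t\neq0$ define
\[
\Theta(t,v,u)=(t,v',u')\quad\text{by}\quad F(tv,u)=(tv',u').
\]
The update of $v_i$ is \eqref{eq:model} with right hand side $t\bigl(g(tv_i)-1/(tv_i-u)\bigr)$. For $1\leq j\leq m$, the number $u_j$ is neither $0$ nor a root. Hence $\Theta$ extends holomorphically to a neighborhood of $A_j$, with
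\[
\Theta(0,v,u)=(0,C_k(v),N(u)),\qquad \Theta(A_j)=A_{j-1}.
\]
Since $DC_k(v^j)$ is invertible and $N$ is not constant, $A_j$ is isolated in its fiber. A holomorphic map between manifolds of equal dimension is open near such a point.

Put $t=u_{m'}$. Then $S_{m'}=(tv,u)$ for a triple $B_0=(t,v,u)$ that tends to $A_0$ as $m'\to\infty$. By openness there are triples $B_1,\dots,B_m$ with $\Theta(B_j)=B_{j-1}$ and $B_j\to A_j$. The corresponding points $(tv,u)$ form an orbit segment of $F$ that ends in $S_{m'}$. Its first point tends to $(0,\dots,0,u_m)$, so by Lemma~\ref{lem:coll} it has a preimage $P$ that tends to $S_m$. This proves (1).

All entries of the $v^j$ and of $a$ are nonzero, so for large $m'$ the whole segment lies in $(\C^*)^d$. Lemmas~\ref{lem:pre} and \ref{lem:coll} exclude coincidences in the updates, which gives (2). Finally, (3) holds because $t\to0$.
\end{proof}

\begin{proposition}\label{prop:div}
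The map $F$ has an orbit of regular points whose first $k$ coordinates tend to $0$.
\end{proposition}
\begin{proof}
Start with a large $m_0$ and a closed ball $K_0$ around $S_{m_0}$. Given $m_i$ and a closed ball $K_i$ around $S_{m_i}$, apply Lemma~\ref{lem:conn} to the interior of $K_i$ and $\eps=2^{-i}$. We obtain $m_{i+1}=m'$ and a point $P$. Choose a compact neighborhood $L_i\subset K_i$ of $P$ all of whose points satisfy (2) and (3). By (1), the image $F^{m_i+1}(L_i)$ contains a closed ball $K_{i+1}$ around $S_{m_{i+1}}$.

Thus $F^{m_i+1}(L_i)\supset L_{i+1}$ for all $i$. The points of $L_0$ that visit $L_1,\dots,L_i$ at the corresponding times form a decreasing sequence of nonempty compact sets. Any point of the intersection has the required orbit.
\end{proof}

\subsection{Sharpness}
We return to the original coordinate.

\begin{lemma}\label{lem:all}
No orbit in $\C^d$ has all coordinates tending to infinity. If $p=(z-\alpha)^d$ and $d\geq2$, no orbit in $\C^d$ has $d-1$ coordinates tending to infinity.
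\end{lemma}
\begin{proof}
For $w\neq z$ we have $|w|<|z|$ if and only if $\Re\frac z{z-w}>\frac12$. Let $z$ be a coordinate of least modulus, and suppose $|z|>|\alpha_j|$ for all $j$. Multiplying \eqref{eq:field} by $z$ gives $\Re\frac z{z-z'}>\frac d2-\frac{d-1}2$, so $|z'|<|z|$. If all coordinates tended to infinity, the least modulus would therefore be eventually non-increasing, which is absurd. (For the Gauss--Seidel variant, apply this after each single update.)

For the second claim let $p=z^d$. Then no coordinate of an orbit in $\C^d$ vanishes, and the least modulus never increases. So if $d-1$ coordinates tend to infinity, the remaining one is bounded. For a coordinate $z$ of least modulus among these $d-1$, we eventually have
\[
\Re\frac z{z-z'}\geq d-(1+o(1))-\frac{d-2}2>\frac12 .
\]
This leads to the same contradiction.
\end{proof}

\begin{lemma}[Low degrees]\label{lem:two}
For $d\leq2$ there are no diverging orbits, and almost every orbit converges to a vector of roots.
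\end{lemma}
\begin{proof}
The case $d=1$ is trivial. For two different roots, move them to $0,\infty$ and move $\infty$ to $1$. The update of $x$ against $y$ becomes $x^2/y$. A coordinate at one root sends the other coordinate to the other root, so let $x,y\in\C^*$ and $r=x/y$. The Jacobi map preserves $xy$ and sends $r$ to $r^3$. The Gauss--Seidel map preserves $x^2y$ and sends $r$ to $r^4$. Hence the orbit converges to the roots unless $|r|=1$.

A diverging orbit could accumulate only at the finitely many points of its invariant curve that have a coordinate equal to $1$. The orbit of $r$ would then have a finite limit set in $\C^*$, which must be a cycle. This cycle is repelling, so $r$ is preperiodic. But then $(x,y)$ takes only finitely many values and does not diverge.

A double root can be moved to $\infty$, and the update becomes $2x-y$. The two variants are then linear maps that fix $(1,1)$. Their second eigenvectors are $(1,-1)$ and $(1,-2)$, with eigenvalues $3$ and $4$. So for $x\neq y$ both coordinates tend to the root.
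\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Apply $z\mapsto1/z$ to the orbit of Proposition~\ref{prop:div}. By regularity, the result is an orbit in $\C^d$ for $p$. Its first $d-1$ coordinates tend to infinity. Sharpness follows from Lemmas~\ref{lem:all} and \ref{lem:two}.
\end{proof}

\section{Non-convergence of the Gauss--Seidel variant}\label{sec:gs}
Let $p$ be cubic. As in \cite{Rei}, we write $\GSEA_p=R^3$ with the shift
\[
R(z_0,z_1,z_2)=\bigl(z_1,z_2,\EA_p(z_0;z_1,z_2)\bigr).
\]
By \eqref{eq:field}, orbits of $R$ correspond to sequences with
\begin{equation}\label{eq:rec}
\sum_{j=1}^3\frac1{z_n-z_{n+j}}=\frac{p'(z_n)}{p(z_n)}.
\end{equation}
For sequences of period $4$, this is a system of Stieltjes (or Bethe ansatz) equations. It is known that such systems can have curves of solutions, which come from pencils of polynomials with given Wronskian; see Scherbak and Varchenko \cite{SV}. We show that a piece of such a curve attracts all nearby orbits.

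\subsection{Four-cycles via balanced quadruples}
In periodic data, indices are read modulo $4$. We call four different points $z_0,\dots,z_3\in\C$ with weights $c_n\in\C^*$ \emph{balanced} if $\sum_nc_n\neq0$ and the skew-symmetric matrix with entries
\[
a_{nj}=\frac{c_nc_j}{z_n-z_j}\qquad(n\neq j)
\]
has all row sums equal to zero. This condition also appears in the study of minimal surfaces with planar ends \cite{KS}. We put $Q=\prod_n(z-z_n)$ and associate to the quadruple the cubic polynomial
\[
p=Q\sum_n\frac{c_n}{z-z_n}.
\]
It does not vanish at any $z_n$.

\begin{lemma}[A curve of cycles]\label{lem:curve}
The polynomial $p$ has distinct roots. For small $t$ there are holomorphic functions $z_n(t)=z_n+c_n^2t+O(t^2)$ that form a solution of \eqref{eq:rec} of period $4$.
\end{lemma}
\begin{proof}
The residue of $(p/Q)^2$ at $z_n$ is $2\sum_ja_{nj}=0$. Hence $(p/Q)^2=-f'$ for
\[
f=\sum_n\frac{c_n^2}{z-z_n}=\frac AQ ,
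\]
where $\deg A\leq 3$. At a root of $p$ of multiplicity $m$, the map $f$ has local degree $2m+1$. As $f$ has degree $4$, we get $m=1$.

Let $z_n(t)$ be the roots of $Q_t=Q-tA$. They solve $1/f=t$, which gives the expansion. We have $AQ_t'-A'Q_t=p^2$. Taking logarithmic derivatives at a root of $Q_t$ gives $Q_t''/Q_t'=2p'/p$ there, and this is \eqref{eq:rec}.
\end{proof}

To construct balanced quadruples, let $P$ and $P'$ be the roots of $x^2-x+\frac13$, so that
\[
P+P'=1,\qquad PP'=P^2+P'^2=\tfrac13,\qquad (P-P')^2=-\tfrac13 .
\]
For $s\in\C$, let $b_0,b_2$ be the roots of $x^2-sx+P$, and let $b_1,b_3$ be the roots of $x^2-sx+P'$.

\begin{lemma}\label{lem:param}
For every $s$ there is a balanced quadruple with $a_{n,n+1}=b_n$ and $a_{n,n+2}=b_{n-1}-b_n$.
\end{lemma}
\begin{proof}
Since $b_0+b_2=b_1+b_3$, these formulas define a skew-symmetric matrix with vanishing row sums. We have
\[
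a_{01}a_{23}=P,\qquad a_{02}a_{13}=P-P',\qquad a_{03}a_{12}=-P'.
\]
So the entries off the diagonal are nonzero, and their reciprocals satisfy the Pl\"ucker relation $\frac1P-\frac1{P-P'}-\frac1{P'}=0$. Hence there are pairwise independent vectors $V_n\in\C^2$ with $\det(V_n,V_j)=1/a_{nj}$. For a generic linear form $\ell$, the numbers $c_n=1/\ell(V_n)$ are finite and have nonzero sum. Choose unimodular coordinates in which $\ell$ is the second coordinate, and write $V_n=(z_n,1)/c_n$.
\end{proof}

\subsection{The multipliers}
\begin{proposition}\label{prop:mult}
For the quadruple of Lemma~\ref{lem:param}, the differential $M$ of $R^4$ at $(z_0,z_1,z_2)$ has characteristic polynomial
\[
\chi(\mu)=(\mu-1)\bigl(\mu^2-(1-\kappa)\mu+8\kappa\bigr),\qquad \kappa=8-6s^2 .
\]
In particular, for $\kappa=1/34$ its eigenvalues are $1$, $1/2$ and $8/17$.
\end{proposition}
\begin{proof}
The linearization of \eqref{eq:rec} has the form
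\begin{equation}\label{eq:gamma}
\sum_{j=1}^3\frac{dz_{n+j}}{(z_n-z_{n+j})^2}=\gamma_n\,dz_n .
\end{equation}
Put $dz_n=c_n^2y_n$ and $w_{nj}=a_{nj}^2$, and multiply by $c_n^2$. By Lemma~\ref{lem:curve}, $y_n\equiv1$ is a solution. This determines $\gamma_n$, and we obtain
\begin{equation}\label{eq:lin}
\delta_ny_n-\sum_{j=1}^3w_{n,n+j}\,y_{n+j}=0,\qquad \delta_n=\sum_{j\neq n}w_{nj}.
\end{equation}

Take these equations for $n=0,\dots,3$ and substitute $y_{j+4}=\mu y_j$. The resulting $4\times4$ matrix $L(\mu)$ has entries $\delta_n$ on the diagonal, $-w_{nj}$ above it and $-\mu w_{nj}$ below it. Before the substitution, the system is triangular in $y_3,\dots,y_6$, with determinant $\prod_nb_n^2=\frac19$. Solving for these variables expresses $y_3$ through $y_0,y_1,y_2$ and gives $(y_4,y_5,y_6)=M(y_0,y_1,y_2)$. Expansion along the column of $y_3$ therefore shows that $\det L(\mu)=-\chi(\mu)/9$.

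The matrix $L(0)$ is triangular, and $L(1)$ is the Laplacian of the complete graph on four vertices with edge weights $w_{nj}$. By Kirchhoff's matrix-tree theorem, every cofactor of $L(1)$ equals $\tau$, the sum over all spanning trees of the product of the edge weights. Hence
\begin{equation}\label{eq:three}
\chi(0)=-9\,\delta_0\delta_1\delta_2\delta_3,\qquad\chi(1)=0,\qquad\chi'(1)=9\tau\sum_{j<n}w_{nj}.
\end{equation}

We view the graph as a square whose sides have weights $b_n^2$ and whose diagonals have weights $X=a_{02}^2$ and $Y=a_{13}^2$. Put $\sigma=s^2$. From $a_{02}a_{13}=P-P'$ and $(a_{02}+a_{13})^2=(b_3-b_1)^2=\sigma-4P'$ we get
\[
X+Y=\sigma-2,\qquad XY=-\tfrac13 .
\]
Also $\sum_nb_n^2=2\sigma-2$, so $\sum_{j<n}w_{nj}=3\sigma-4=-\kappa/2$.

Since $a_{02}=b_3-b_0=b_2-b_1$, we have
\[
\delta_0=2(X+b_0b_3),\qquad\delta_2=2(X+b_1b_2),\qquad b_0b_3+b_1b_2=\sigma-1-X .
\]
Thus $\delta_0\delta_2=4\bigl((\sigma-1)X+\frac13\bigr)$, and likewise $\delta_1\delta_3=4\bigl((\sigma-1)Y+\frac13\bigr)$. The product of these is $\frac{16}9(4-3\sigma)=8\kappa/9$.

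Finally, $b_0^2+b_1^2-b_2^2-b_3^2=-2s\,a_{02}$ gives
\[
(b_0^2+b_1^2)(b_2^2+b_3^2)=(\sigma-1)^2-\sigma X,
\]
and likewise $(b_1^2+b_2^2)(b_3^2+b_0^2)=(\sigma-1)^2-\sigma Y$. So the spanning trees with zero, one and two diagonals contribute
\begin{align*}
P^2(\sigma-2P')+P'^2(\sigma-2P)&=(\sigma-2)/3,\\
(\sigma-1)^2(X+Y)-\sigma(X^2+Y^2)&=(\sigma-6)/3,\\
XY(2\sigma-2)&=(2-2\sigma)/3,
\end{align*}
respectively, and $\tau=-2$. Now \eqref{eq:three} reads $\chi(0)=-8\kappa$, $\chi(1)=0$, $\chi'(1)=9\kappa$. These values determine the monic cubic $\chi$.
\end{proof}

\begin{remark}
The following description is not needed below, but it makes the cycles easy to reproduce. For $p=z^3-1$, take the roots of $z^4+2z-t(2z^3+1)$, a fiber of Halley's iteration for $p$. Let $t$ be small and negative, and let $z_0$ and $z_2$ be the two real roots. In \eqref{eq:gamma} one finds $\gamma_n=-6z_n/(z_n^3-1)^2$, so $8\kappa=\prod_n\gamma_n(z_n-z_{n+1})^2$ is small and positive. Both nontrivial multipliers lie in $\D$ when $0<\kappa<1/8$.
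\end{remark}

\subsection{Extension to all polynomials}
The eigenvalue $1$ belongs to the curve of cycles, and it does not prevent attraction.

\begin{lemma}[Attracting curves]\label{lem:attr}
Let $H$ be holomorphic near $v\in\C^d$ and fix pointwise a smooth complex curve $\Gamma$ through $v$. Suppose that $d-1$ eigenvalues of $DH(v)$ lie in $\D$. Then every orbit that starts sufficiently close to $v$ stays in a prescribed neighborhood of $v$ and converges to a point of $\Gamma$.
\end{lemma}
\begin{proof}
Choose local coordinates $(x,y)\in\C\times\C^{d-1}$ with $v=0$ and $\Gamma=\{y=0\}$. Then $H(x,y)=(x+O(\|y\|),B(x,y)y)$ for a holomorphic matrix $B$, and $B(0,0)$ has spectral radius less than $1$. In a suitable norm, $\|B\|\leq\theta<1$ near $0$. So $y$ decreases geometrically along the orbit of $(x_0,y_0)$, and the total variation of $x$ is $O(\|y_0\|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gs}]
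Let $\tilde p$ have degree $d\geq3$ and distinct roots, and let $p$ be a cubic factor. Take a balanced quadruple with $\kappa=1/34$. By Lemma~\ref{lem:curve} its cubic has distinct roots, so some M\"obius transformation sends them to the roots of $p$. It carries the points $z_n(t)$ to a curve of cycles for $p$.

Each $z_n(t)$ is non-constant. So for small $t\neq0$, the four image points are finite, pairwise different, and not roots of $\tilde p$. They give a cycle of $\GSEA_p=R^3$ of exact period $4$. By Proposition~\ref{prop:mult}, two eigenvalues of the differential of $\GSEA_p^4$ at this cycle are close to $(1/2)^3$ and $(8/17)^3$.

Append the other $d-3$ roots of $\tilde p$ as further coordinates. By Lemma~\ref{lem:add}, we get a smooth curve of fixed points of $\GSEA_{\tilde p}^4$, and the new eigenvalues are $0$. No update near these cycles divides by zero, so Lemma~\ref{lem:attr} provides the open set.
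\end{proof}

\section{The size of the diverging set}\label{sec:open}
\subsection{Typical polynomials}
\begin{proof}[Proof of Theorem~\ref{thm:open}\,(1)]
Fix a root vector $\alpha\in\C^d$. For $x\in\C$ different from the $\alpha_j$, put $M_x(z)=1/(z-x)$. Let $D_x\subset(\PP^1)^d$ be the Borel set of those $v$ for which $M_x(v)$ has a diverging orbit for the roots $M_x(\alpha_j)$. By Lemma~\ref{lem:moeb}, the orbit of $v\in D_x$ for the roots $\alpha_j$ satisfies $\min_i|z_i-x|\to0$. There are only $d$ coordinates, so each $v$ lies in at most $d$ of the sets $D_x$. As $(\PP^1)^d$ has finite volume, only countably many $D_x$ have positive measure.

Let $B\subset\C^d$ be the Borel set of root vectors whose diverging set has positive measure. We have shown that, for each $\alpha$, we have $M_x(\alpha)\in B$ for only countably many $x$. By Fubini's theorem, there is an $x$ such that $M_x(\alpha)\notin B$ for almost all $\alpha$. Hence $B$ is a null set.
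\end{proof}

\subsection{Stabilizing a cycle through infinity}
For $z^2-1$, the Jacobi variant has the cycle $(0,\infty)\leftrightarrow(\infty,0)$, which is not attracting. We make it attracting by placing two tiny copies of the following cycle near $0$.

\begin{proposition}[Grabbel, Srkalovic and Schleicher {\cite[Section 3]{GSS}}]\label{prop:gss}
There are a polynomial $p_*$ with distinct roots $\beta_1,\dots,\beta_7$, vectors $v^0,v^1\in\C^7$ and a transposition $\pi$ of coordinates such that
\[
\JEA_{p_*}(v^0)=v^1,\qquad\JEA_{p_*}(v^1)=\pi v^0,
\]
and all eigenvalues of the differential of $\JEA_{p_*}^4$ at $v^0$ lie in $\D$. The entries of each $v^n$ are pairwise different and are not roots of $p_*$.
\end{proposition}

Since $\pi$ commutes with $\JEA_{p_*}$, the differential of $\pi\circ\JEA_{p_*}^2$ at $v^0$ has spectral radius $\rho_*<1$. Moreover, $v^1$ is not a permutation of $v^0$, because a cycle of non-roots that is merely permuted in each step is never attracting \cite[Lemma~3.4]{Rei}.

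For a M\"obius transformation $M$ and $w\in\C^7$, put
\[
\Delta(M,w)=\sum_iM(w_i)-\sum_iM(\beta_i).
\]

\begin{lemma}\label{lem:dip}
There is a dense open set $E=-E\subset\C^2$ such that each $e=(e_0,e_1)\in E$ satisfies $e_n=\Delta(M_e,v^n)$ for a M\"obius transformation $M_e$. It can be chosen finite at all $\beta_i$ and $v_i^n$, and locally holomorphic in $e$.
\end{lemma}
\begin{proof}
For $M(z)=c/(x-z)$ we have $\Delta(M,v^n)=c\,\phi_n(x)$, where $\phi_n$ is a rational function whose poles are the $\beta_i$ and the entries of $v^n$. So $\phi_0/\phi_1$ is not constant, and $(c,x)\mapsto(c\phi_0(x),c\phi_1(x))$ is a dominant rational map of $\C^2$. It has local inverses over a dense open set invariant under scaling.
\end{proof}

Let $e^+,e^-\in E$, write $M^\pm=M_{e^\pm}$, and let $\eps\neq0$ be small. Consider the polynomial of degree $16$ with the distinct nonzero roots
\[
1,\qquad-1,\qquad\eps+\eps^3M^+(\beta_i),\qquad-\eps+\eps^3M^-(\beta_i).
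\]
We describe vectors by coordinates $(\xi,\eta,w^+,w^-)\in\C^2\times\C^7\times\C^7$, which stand for
\[
\Bigl(\eps\xi,\ \frac1{\eps\eta},\ \bigl(\eps+\eps^3M^+(w_i^+)\bigr)_i,\ \bigl(-\eps+\eps^3M^-(w_i^-)\bigr)_i\Bigr).
\]
Let $H$ be the Jacobi map followed by the exchange of the first two entries.

\begin{lemma}[The limit map]\label{lem:limit}
For $n=0,1$, the map $H$ extends to $\eps=0$ near $(0,0,v^n,v^n)$, holomorphically in all variables and parameters. For $\eps=0$ it applies $\JEA_{p_*}$ to $w^+$ and $w^-$, and
\begin{equation}\label{eq:limit}
\xi'=2\eta-\xi,\qquad
\eta'=2\xi-\eta+\frac{\Delta(M^+,w^+)}{(\xi-1)^2}+\frac{\Delta(M^-,w^-)}{(\xi+1)^2}.
\end{equation}
\end{lemma}
\begin{proof}
For an entry in one of the two groups of seven, multiply \eqref{eq:field} by $\eps^3$. The terms from its own group become independent of $\eps$, and all other terms are $O(\eps^2)$. By Lemma~\ref{lem:moeb}, the limit is $\JEA_{p_*}$.

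For $z_1=\eps\xi$, let $h$ be the right hand side of \eqref{eq:field}. Up to $O(\eps^3)$, the roots $\pm1$ contribute $-2\eps\xi$ to $h$, the second entry contributes $\eps\eta$, and the two groups contribute $-\eps\Delta(M^\pm,w^\pm)/(\xi\mp1)^2$. The formula for $\eta'$ now follows from $\eps\eta'=1/z_1'=h/(z_1h-1)$.

For $z_2=1/u$ with $u=\eps\eta$, the right hand side of \eqref{eq:field} is $u(1+m_1u+m_2u^2+\dots)$, where $m_k=\sum_j\alpha_j^k-\sum_{j\neq2}z_j^k$. Here $m_1=-\eps\xi+O(\eps^3)$ and $m_2=2+O(\eps^2)$. Therefore
\[
\eps\xi'=z_2'=\frac{m_1+m_2u+\dots}{1+m_1u+\dots}=\eps(2\eta-\xi)+O(\eps^2).
\]
All error terms are holomorphic.
\end{proof}

Let $T=\pi\circ H^2$, where $\pi$ acts on both $w^+$ and $w^-$.

\begin{proposition}\label{prop:cycle}
There are parameters $e^\pm$ and $\eps\neq0$ for which $T$ has a fixed point $Z$ close to $(0,0,v^0,v^0)$ such that
\begin{enumerate}
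\item the coordinate $\xi$ vanishes at $Z$ and at $H(Z)$;
\item $DT(Z)$ has a simple eigenvalue $\lambda\in\D$ whose modulus exceeds that of all other eigenvalues, and its eigenvector $V$ satisfies $d\xi(V)\neq0$ and $d\xi(DH(Z)V)\neq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
First let $\eps=0$ and $e^-=-e^+$. By \eqref{eq:limit}, the point $Z=(0,0,v^0,v^0)$ is fixed by $T$. The differential $DT(Z)$ preserves the $(\xi,\eta)$-plane and has spectral radius $\rho_*$ on the quotient. On the plane it is $A_1A_0$, where
\[
A_n=\begin{pmatrix}-1&2\\2+4e_n^+&-1\end{pmatrix}.
\]
Fix $\rho\in(\rho_*,1)$. For $e^+=(-3/8,(\rho-7)/8)$, the matrix $A_0$ is singular, and $V=(-4,\rho-2)$ satisfies
\[
A_0V=\rho\,(2,-1),\qquad A_1A_0V=\rho V .
\]
So (2) holds for all $e^+\in E$ close to this value. We fix such an $e^+$.

As $1$ is not an eigenvalue, the fixed point $Z$ continues holomorphically in $(\eps,e^-)$ near $(0,-e^+)$, and (2) persists. Let $(\xi_0,\eta_0)$ and $(\xi_1,\eta_1)$ be the first two coordinates of $Z$ and $H(Z)$. For $\eps=0$, equation \eqref{eq:limit} gives $2\eta_0=2\eta_1=\xi_0+\xi_1$, and hence
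\[
\frac{e_n^+}{(\xi_n-1)^2}+\frac{e_n^-}{(\xi_n+1)^2}=\xi_{1-n}-\xi_n\qquad(n=0,1).
\]
Differentiating at $e^-=-e^+$, we get $de_n^-=d\xi_{1-n}-(1+4e_n^+)\,d\xi_n$. So the differential of $e^-\mapsto(\xi_0,\xi_1)$ is injective, and thus invertible. By the implicit function theorem, for every small $\eps$ there is an $e^-$ near $-e^+$ with $\xi_0=\xi_1=0$.
\end{proof}

\subsection{Extension to higher degrees}
\begin{proof}[Proof of Theorem~\ref{thm:open}\,(2)]
Take the parameters of Proposition~\ref{prop:cycle}. Add $d-16$ new nonzero roots away from the cycle, and append them to $Z$. By Lemma~\ref{lem:add}, both properties persist.

Write points near $Z$ as $Z+xV+y$, with $y$ in the $DT(Z)$-invariant complement of $V$. For a suitable norm and some $\theta<|\lambda|$, the map $T$ satisfies
\[
x'=\lambda x+O(|x|^2),\qquad\|y'\|\leq\theta\|y\|+O(|x|^2)
\]
in the region $\|y\|\leq|x|$. So for small $\delta>0$, the nonempty open set
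\[
\Omega=\{\,\|y\|<\delta|x|,\ |x|<\delta^2\,\}
\]
is mapped into itself, and its points converge to $Z$. By Proposition~\ref{prop:cycle}, on $\Omega$ each of the functions $\xi$ and $\xi\circ H$ has the form $x(c+O(\delta))$ with a constant $c\neq0$. Hence they do not vanish on $\Omega$ if $\delta$ is small.

Consider the Jacobi orbit of a point of $\Omega$. Up to permutations, it alternates between small neighborhoods of $Z$ and $H(Z)$. Its entries are therefore nonzero and pairwise different, and the entry $\eps\xi$ tends to $0$. Conjugation by $z\mapsto1/z$ turns it into a diverging orbit in $\C^d$ for a polynomial of degree $d$ with distinct roots.
\end{proof}

\section{Outlook}
Theorem~\ref{thm:gs} and Lemma~\ref{lem:two} show that the Gauss--Seidel Ehrlich--Aberth method starts to fail on open sets exactly in degree $3$. We have no such result for the Jacobi variant, where general convergence remains open in degrees $3$ to $6$. As far as we know, it is also open for the Gauss--Seidel Weierstrass method in degrees $d\geq 3$.

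The cycles of Theorem~\ref{thm:gs} lie on curves. It would be interesting to know whether the Gauss--Seidel variant also has isolated attracting cycles other than the root vectors, or open sets of diverging orbits. We do not expect the degree $16$ in Theorem~\ref{thm:open} to be minimal. Finally, we have not decided whether $(z-\alpha)^d$ has any diverging orbits for $d\geq3$.

\end{document}
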